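\documentclass[british]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,mathptmx,babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jker}{J_{\mathrm{ker}}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hol}{\textnormal{H\"ol}}

\begin{document}

\title[Multifractal formalism under the open set condition]{Multifractal Formalism for Random Complex Dynamical Systems under the Open Set Condition}
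\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the multifractal formalism for the pointwise H\"older exponents of limit state functions and complex Takagi functions of random complex dynamical systems which satisfy the open set condition. No form of hyperbolicity is assumed, and the end points of the spectrum are included. We require that the kernel Julia set is empty and that the function varies somewhere in the open set. For non-constant functions both requirements are automatic if, for instance, the open set is a domain satisfying a cone condition.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $I$ be a finite set with at least two elements. A family $f=(f_i)_{i\in I}$ of non-constant rational maps of the Riemann sphere $\Chat$ is called a \emph{multi-map}. It generates a \emph{rational semigroup} $G$ under composition. The \emph{Fatou set} $F(G)$ is the largest open set on which $G$ is normal, and the \emph{Julia set} $J(G)$ is its complement (\cite{HM}). Fix a probability vector $p\in(0,1)^I$ and put $\tau:=\sum_i p_i\delta_{f_i}$. Applying $f_i$ with probability $p_i$, independently at each step, defines a Markov chain with transition operator $M_\tau\varphi:=\sum_i p_i\,\varphi\circ f_i$ on $C(\Chat)$. The eigenfunctions of $M_\tau$ with eigenvalues of modulus one span the space $U_\tau$ of \emph{limit state functions}.

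The theory of these functions was developed by H. Sumi (\cite{S11,S13}) under the hypothesis that the \emph{kernel Julia set} $\Jker(G):=\bigcap_{g\in G}g^{-1}(J(G))$ is empty. The basic example is the probability $T_{L,p}(z)$ that the chain started at $z$ tends to a \emph{minimal set} $L$, that is, a minimal non-empty compact set which is forward invariant under $G$. The derivatives of $T_{L,p}$ with respect to $p$ are the \emph{complex Takagi functions}. We write $\mathcal C_\tau$ for the linear span of $U_\tau$ and of the derivatives of all orders of all the $T_{L,p}$. These derivatives exist whenever $J(G)\neq\emptyset=\Jker(G)$ (see Lemma \ref{lem:linear}).

J. Jaerisch and H. Sumi determined the spectrum of pointwise H\"older exponents of the non-constant elements of $U_\tau$ in \cite[Theorem 1.2]{JS15}, and of the complex Takagi functions in \cite{JS17}. Both papers assume that $f$ is expanding and satisfies the \emph{separation condition}, which means that the \emph{overlap set}
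\[
Z(f):=\bigcup_{i\ne j}f_i^{-1}(J(G))\cap f_j^{-1}(J(G))
\]
is empty. This excludes every connected Julia set. The natural weaker assumption is the \emph{open set condition}: there is a non-empty open set $U\subset\Chat$ such that the sets $f_i^{-1}(U)$ are pairwise disjoint and contained in $U$. Under this condition the same authors obtained the spectrum for increasing expanding diffeomorphisms of the real line, with $U$ an interval (\cite{JS20}). On the sphere, bounds for the exponent at almost every point are given in \cite{S16} for certain hyperbolic polynomial systems with connected Julia set, and in \cite{S15} for certain separated systems which need not be hyperbolic. For the geometry of semi-hyperbolic semigroups under strengthened open set conditions we refer to \cite{SU11,ASU}.

In this paper we obtain the whole spectrum under the open set condition and without expansion. We use the notation of \cite{JS15}.

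\begin{defn}
For $\rho\in C(\Chat)$ let $Q(\rho,z,r):=\sup_{y\in B(z,r)}|\rho(y)-\rho(z)|$ and
\[
Q_*(\rho,z):=\liminf_{r\to0}\frac{\log Q(\rho,z,r)}{\log r},\qquad Q^*(\rho,z):=\limsup_{r\to0}\frac{\log Q(\rho,z,r)}{\log r}.
\]
The \emph{pointwise H\"older exponent} $\Hol(\rho,z)$ is the supremum of all $\beta\ge0$ such that $Q(\rho,z,r)=O(r^\beta)$. For $\alpha\in\R$, the sets on which $\Hol(\rho,\cdot)$, $Q_*(\rho,\cdot)$ and $Q^*(\rho,\cdot)$ take the value $\alpha$ are denoted by $H(\rho,\alpha)$, $R_*(\rho,\alpha)$ and $R^*(\rho,\alpha)$. We put $R(\rho,\alpha):=R_*(\rho,\alpha)\cap R^*(\rho,\alpha)$. We say that $\rho$ \emph{varies at} $z$ if it is not constant on any neighbourhood of $z$.
\end{defn}

By \cite[Lemma 5.1]{JS15} we have $\Hol=Q_*$, so that $H(\rho,\alpha)=R_*(\rho,\alpha)$.

The \emph{skew product} is the map $\tilde f(\omega,z):=(\sigma\omega,f_{\omega_1}(z))$ of $I^\N\times\Chat$, where $\sigma$ is the shift. Its Julia set $J(\tilde f)$ is the closure of the set of all $(\omega,z)$ for which $(f_{\omega_n}\circ\dots\circ f_{\omega_1})_n$ is not normal at $z$. The multi-map is \emph{expanding} if $J(\tilde f)\neq\emptyset$ and the spherical derivatives $\Vert(f_{\omega_n}\circ\dots\circ f_{\omega_1})'(z)\Vert$ grow exponentially, uniformly on $J(\tilde f)$. For an ergodic $\tilde f$-invariant probability measure $\mu$ on $J(\tilde f)$ let $h(\mu)$ be its entropy and put
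\[
\chi(\mu):=\int\log\Vert f_{\omega_1}'(z)\Vert\,d\mu,\qquad \lambda(\mu):=-\int\log p_{\omega_1}\,d\mu .
\]
Let $\mathcal M^+$ be the set of these measures with $h(\mu)>0$ and $\chi(\mu)>0$. We define the \emph{free energy function} and the ends of the spectrum by
\[
t(\beta):=\sup_{\mu\in\mathcal M^+}\frac{h(\mu)-\beta\lambda(\mu)}{\chi(\mu)},\qquad
\alpha_-:=\inf_{\mu\in\mathcal M^+}\frac{\lambda(\mu)}{\chi(\mu)},\qquad
\alpha_+:=\sup_{\mu\in\mathcal M^+}\frac{\lambda(\mu)}{\chi(\mu)}.
\]
Here $t(\beta)$ and $\alpha_+$ may be infinite. For expanding $f$ these are the quantities of \cite{JS15} (see Section \ref{sec:appl}). The convex conjugate $t^*$ of $t$ satisfies $-t^*(-\alpha)=\inf_{\beta\in\R}\{t(\beta)+\alpha\beta\}$. Our main result is the following, where $\dim_H$ and $\dim_P$ denote Hausdorff and packing dimension.

\begin{thm}\label{thm:main}
Let $f$ be a multi-map which satisfies the open set condition with the open set $U$, and suppose that $\Jker(G)=\emptyset$. Let $\rho\in\mathcal C_\tau$ vary at some point of $U$. Then $0<\alpha_-\le1$, and there is a set $E\subset J(G)$ of at most four points such that the following hold.
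\begin{enumerate}
\item The function $\rho$ varies precisely on $J(G)$. It is H\"older continuous on $\Chat$, and locally $\alpha$-H\"older continuous on $\Chat\setminus E$ for every $0<\alpha<\alpha_-$. The functions $Q_*(\rho,\cdot)$ and $Q^*(\rho,\cdot)$ are the same for all such $\rho$.
\item For every real $\alpha\in[\alpha_-,\alpha_+]$ the set $R(\rho,\alpha)$ is non-empty, and
\[
\dim_HH(\rho,\alpha)=\dim_HR^*(\rho,\alpha)=\dim_HR(\rho,\alpha)=\dim_PR(\rho,\alpha)=-t^*(-\alpha).
\]
\item For every real $\alpha\notin[\alpha_-,\alpha_+]$ we have $H(\rho,\alpha)\cup R^*(\rho,\alpha)\subset E$.
\item The function $s(\alpha):=-t^*(-\alpha)$ is concave and continuous on $[\alpha_-,\alpha_+]\cap\R$, and positive on $(\alpha_-,\alpha_+)$.
\end{enumerate}
\end{thm}

The two hypotheses which accompany the open set condition hold under mild geometric assumptions. We call a compact set \emph{thin} if it contains no uncountable family of pairwise disjoint non-degenerate continua. Totally disconnected sets and sets of $\sigma$-finite length are thin.

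\begin{prop}\label{prop:hyp}
Let $f$ satisfy the open set condition with the open set $U$.
\begin{enumerate}
\item Suppose there is $c>0$ such that $\liminf_{r\to0}r^{-2}\area(U\cap B(z,r))\ge c$ for all $z\in J(G)$. Then $\Jker(G)=\emptyset$. Such a constant exists if $f$ is expanding.
\item Suppose that $\Jker(G)=\emptyset$. Then every non-constant $\rho\in\mathcal C_\tau$ varies at some point of $U$, provided that
\begin{enumerate}
\item $U$ has finitely many components, or
\item $J(G)\cap\partial U$ is thin, or
\item $U$ meets $J(G)$ and $Z(f)$ is thin.
\end{enumerate}
\end{enumerate}
\end{prop}

The density assumption in (1) comes from the nice open set condition of \cite{SU11}. We have $J(G)\subset\overline U$. So if $U$ is a domain satisfying an interior cone condition, then Theorem \ref{thm:main} applies to every non-constant $\rho\in\mathcal C_\tau$, with no further assumption on the dynamics. In the expanding case we recover all assertions of \cite[Theorem 1.2]{JS15}.

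\begin{thm}\label{thm:exp}
Let $f$ be expanding and satisfy the open set condition. Then $\Jker(G)=\emptyset$, and the open set can be chosen to meet $J(G)$. Hence Theorem \ref{thm:main} applies to every $\rho\in\mathcal C_\tau$ which varies precisely on $J(G)$. Every non-constant $\rho\in\mathcal C_\tau$ has this property if $Z(f)$ is thin, or if the open set can be chosen with finitely many components. For $\rho$ with this property we also have the following.
\begin{enumerate}
\item We can take $E=\emptyset$. Moreover, $\alpha_+<\infty$ and $Q^*(\rho,\cdot)$ is finite on $J(G)$.
\item If $\alpha_-<\alpha_+$, then $s$ is real analytic with $s''<0$ on $(\alpha_-,\alpha_+)$, and its maximum is $\dim_HJ(G)$.
\item Every $f_i$ has degree at least two. We have $\alpha_-=\alpha_+$ if and only if one M\"obius transformation conjugates every $f_i$ to a map $a_iz^{\pm\deg f_i}$ and $\log\deg f_i/\log p_i$ is independent of $i$. In that case $R(\rho,\alpha_-)=J(G)$.
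\end{enumerate}
\end{thm}

\begin{rem*}
The open set condition cannot be omitted (see Section \ref{sec:ex}). One would like it to be the only hypothesis, and we fall short of this in two respects. We do not know whether it forces $\Jker(G)=\emptyset$ when $f$ is not expanding and $U$ has cusps. Nor do we know, even for expanding $f$, whether a non-constant $\rho$ can fail to vary on all of $J(G)$ when none of the conditions (a)--(c) holds. We also make no claim about the points of $J(G)$ with infinite exponent.
\end{rem*}

The proof in \cite{JS15} identifies the exponent at each point with a quotient of Birkhoff sums. This identity fails when there are overlaps, as was noted on the line in \cite{JS20}. Instead, we compare the oscillation of $\rho$ on a disc with the weights of the univalent inverse branches which land near that disc. The main new step is Lemma \ref{lem:island}. It combines the Ahlfors five islands theorem with a pigeonhole argument over scales, and it produces such branches with no control of the critical orbits.

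Several other ideas are borrowed. The use of islands to build iterated function systems is well known (\cite{Be00}). Approximation by horseshoes goes back to \cite{Ka}, and to \cite{Ma} for dimension spectra. For a single rational map, horseshoes are concatenated in \cite{GPR}, and the need to discard finitely many exceptional points appears in \cite{GPRR}. Lemma \ref{lem:linear} is a form of the matrix cocycle of \cite{JS17}, and Lemma \ref{lem:schief} adapts an argument of Schief \cite{Sc}.

Section \ref{sec:pre} collects the preliminaries. In Section \ref{sec:thermo} we describe the free energy function in terms of inverse branches. Theorem \ref{thm:main} is proved in Section \ref{sec:mf}, and Proposition \ref{prop:hyp} and Theorem \ref{thm:exp} in Section \ref{sec:appl}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

We write $J:=J(G)$. For a word $w=w_1\dots w_n$ over $I$, possibly empty, we put $|w|:=n$, $f_w:=f_{w_n}\circ\dots\circ f_{w_1}$ and $p_w:=p_{w_1}\cdots p_{w_n}$. The prefix of length $k$ is $w|_k$. Two words are \emph{incomparable} if neither is a prefix of the other. The set $F(G)$ is forward invariant. If $\card J\ge3$, then $J$ is perfect and the repelling fixed points of the elements of $G$ are dense in $J$ (\cite{HM}, \cite[Lemma 2.3]{JS15}). The letter $C$ denotes positive constants which may change from line to line.

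In Sections \ref{sec:pre}--\ref{sec:appl} we assume the open set condition with the open set $U$. The set $U$ is not dense, since otherwise the sets $f_i^{-1}(U)$ would be open and dense and would intersect. So $O:=\Chat\setminus\overline U$ is non-empty. It is forward invariant, and hence $O\subset F(G)$ by Montel's theorem. For incomparable words $u,w$ the open set $f_u(f_w^{-1}(U))$ is disjoint from $U$, so
\begin{equation}\label{eq:osc}
f_u\bigl(f_w^{-1}(U)\bigr)\subset O\subset F(G).
\end{equation}
Also $J\ne\emptyset$. Otherwise the maps $f_w$ would be uniformly Lipschitz, and the disjoint sets $f_w^{-1}(U)$, $w\in I^n$, would have area bounded below independently of $n$.

After a rotation of the sphere we may assume that $\infty\in O$, so that $J\subset\overline U\subset\C$. From now on $B(z,r)$ is a Euclidean disc. This does not affect exponents or dimensions. We write $g^\#:=|g'|/(1+|g|^2)$, and we fix $\Lambda>1$ with $\Vert f_i'\Vert\le\Lambda$ on $\Chat$ for all $i$.

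We need two known theorems. The first is part of \cite[Theorem 3.15]{S11}.

\begin{thm}[Sumi]\label{thm:sumi}
Suppose that $J\neq\emptyset=\Jker(G)$. Then $\dim U_\tau<\infty$, and every element of $U_\tau$ is locally constant on $F(G)$. There are finitely many minimal sets $L$, and each $T_{L,p}$ is continuous and fixed by $M_\tau$.
\end{thm}

\begin{thm}[Ahlfors, see \cite{Be98,Be00}]\label{thm:ahlfors}
Let $B_1,\dots,B_5$ be discs with pairwise disjoint closures. The meromorphic functions on a given domain which map no subdomain conformally onto any $B_k$ form a normal family.
\end{thm}

By Marty's criterion, there is therefore $C_0=C_0(B_1,\dots,B_5)$ with the following property. If $g$ is meromorphic on $B(y,r)$ and $rg^\#(y)\ge C_0$, then $g$ maps a subdomain of $B(y,r)$ conformally onto some $B_k$.

Until the end of Section \ref{sec:mf} we assume that $\Jker(G)=\emptyset$. Let $N$ be the union of the components of $F(G)$ which meet a minimal set. It is open and forward invariant. Every orbit closure contains a minimal set, and every minimal set meets $F(G)$, so every orbit enters $N$. By compactness there are $m\in\N$ and $\epsilon_0\in(0,1)$ such that
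\begin{equation}\label{eq:escape}
\text{every spherical ball of radius $\epsilon_0$ is mapped into $N$ by some $f_u$ with $u\in I^m$.}
\end{equation}
We put $\theta:=1-\min_ip_i^m$.

\begin{lem}\label{lem:linear}
Each $T_{L,p}\in C(\Chat)$ depends real analytically on $p$. Moreover, every $\rho\in\mathcal C_\tau$ lies in the range of a linear map $v\mapsto\rho_v$ from a finite-dimensional normed space $W$ into $C(\Chat)$ with the following properties. Each $\rho_v$ is locally constant on $F(G)$, and there are invertible linear maps $A_i$ of $W$ and $\kappa\ge0$ such that, with $A_w:=A_{w_n}\cdots A_{w_1}$,
\begin{equation}\label{eq:fe}
\rho_v=\sum_{i\in I}p_i\,\rho_{A_iv}\circ f_i\qquad\text{and}\qquad\Vert A_w^{\pm1}\Vert\le C(1+|w|)^\kappa .
\end{equation}
\end{lem}
\begin{proof}
Let $M_x$ be the transition operator of a probability vector $x$, and let $C_N$ be the space of continuous functions which vanish on $N$. On $N$ the function $T_{L,x}$ does not depend on $x$, because it is $1$ on the components which meet $L$ and $0$ on the others. Thus $T_{L,x}-T_{L,p}\in C_N$. By \eqref{eq:escape}, the norm of $M_p^m$ on $C_N$ is at most $\theta<1$. So for $x$ near $p$ the operator $\id-M_x$ is invertible on $C_N$, and
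\[
T_{L,x}=T_{L,p}+(\id-M_x)^{-1}(M_x-M_p)T_{L,p}.
\]
This proves analyticity.

For the second assertion we may take direct sums, so there are two cases. For $U_\tau$, let $W:=U_\tau$ and $A_i:=M_\tau^{-1}$. This map is diagonalisable with eigenvalues of modulus one, so \eqref{eq:fe} holds with $\kappa=0$. For the derivatives of $T_{L,p}$ of order at most $k$, let $W$ be the dual of the space of $k$-jets at $p$ of functions $\phi(x)$ on the simplex. Put $\rho_v(z):=v(x\mapsto T_{L,x}(z))$ and $(A_iv)(\phi):=v(x_i\phi/p_i)$. Applying $v$ to $T_{L,x}=\sum_ix_iT_{L,x}\circ f_i$ gives the equation in \eqref{eq:fe}. The map $A_w^{\pm1}$ is dual to multiplication by $(x_w/p_w)^{\pm1}$, whose $k$-jet at $p$ is $O((1+|w|)^k)$.
\end{proof}

Let $\mathcal W$ be a finite set of words such that every sequence in $I^\N$ has exactly one prefix in $\mathcal W$. Iterating \eqref{eq:fe} gives
\begin{equation}\label{eq:code}
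\rho_v=\sum_{w\in\mathcal W}p_w\,\rho_{A_wv}\circ f_w .
\end{equation}
Let $V(v)\subset J$ be the closed set of points at which $\rho_v$ varies. By continuity it has no isolated points. In particular, $J$ is infinite if some $\rho_v$ is non-constant.

\begin{lem}\label{lem:vary}
Let $Y$ be a relatively open subset of $J$ such that
\begin{equation}\label{eq:back}
f_i^{-1}\bigl(Y\cap V(A_iv)\bigr)\subset Y\cap V(v)\qquad\text{for all }v\in W,\ i\in I.
\end{equation}
Then the subspace $W_0:=\{v:V(v)\cap Y=\emptyset\}$ satisfies $A_iW_0=W_0$, and $V(v)=J$ for every $v\notin W_0$. The set $Y=U\cap J$ satisfies \eqref{eq:back}.
\end{lem}
\begin{proof}
By \eqref{eq:back} we have $A_iW_0\subset W_0$, and equality follows from the dimensions. Let $v\notin W_0$, and let $B$ be an open set which meets $J$. Choose a repelling fixed point in $B$ of some $g=f_w\in G$, and a disc $B'\subset B$ around it with $B'\subset g(B')$. By Montel's theorem the increasing union of the sets $g^k(B')$ omits at most two points. No $V(v')$ has an isolated point, so the subspaces $\{v':V(v')\cap Y\cap g^k(B')=\emptyset\}$ decrease to $W_0$. Hence one of them equals $W_0$. For this $k$ the set $Y\cap V(A_w^kv)$ meets $g^k(B')$, because $A_w^kv\notin W_0$. By \eqref{eq:back}, $V(v)$ meets $B'$. Thus $V(v)=J$.

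Finally, let $f_i(y)\in U\cap V(A_iv)$. Then $y\in U\cap J$. By \eqref{eq:osc}, the terms with $j\ne i$ in \eqref{eq:fe} are constant near $y$. Since $f_i$ is open, the remaining term varies at $y$.
\end{proof}

\section{Thermodynamic formalism without expansion}\label{sec:thermo}

In this section we assume in addition that $\card J\ge3$ and $U\cap J\ne\emptyset$.

\subsection{Inverse branches}
Let $B$ be an open set which meets $J$. Denote by $E(B)$ the set of points which are not of the form $f_w(y)$ with $y\in B$ and $f_w$ locally injective at $y$. Since $G$ is not normal on $B$, Theorem \ref{thm:ahlfors}, applied to small discs around five points, shows that $\card E(B)\le4$.

Fix discs $B_1,\dots,B_5$ which meet $J$ and have pairwise disjoint closures. Fix a point $a\in U\cap J$ outside all $E(B_k)$. If $D_0\subset U$ is a sufficiently small disc centred at $a$, then there are words $u_k$ and holomorphic maps $\phi_k:D_0\to B_k$ with $f_{u_k}\circ\phi_k=\id$. We fix such a $D_0$, let $D$ be the concentric disc of half the radius, and put $E:=E(D)\cap J$.

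A \emph{branch} is a holomorphic map $\gamma:D_0\to\Chat$ together with a word $w$ such that $f_w\circ\gamma=\id$. It is univalent, with $\gamma(D_0)\subset f_w^{-1}(U)\subset\C$ and $\gamma(a)\in J$. We call $|w|$ its \emph{length} and put $p_\gamma:=p_w$ and $r_\gamma:=|\gamma'(a)|$. By Theorem \ref{thm:ahlfors}, every open set which meets $J$ contains the image of a branch. Koebe's theorems give, uniformly in $\gamma$,
\begin{equation}\label{eq:koebe}
C^{-1}r_\gamma\le|\gamma'|\le Cr_\gamma\ \text{ on }\overline D,\qquad
B(z,r_\gamma/C)\subset\gamma(D_0)\ \text{ for }z\in\gamma(\overline D).
\end{equation}

\begin{lem}\label{lem:disjoint}
Distinct branches whose words are equal or incomparable have disjoint images. A disc of radius $r^{1-\eta}$ contains at most $Cr^{-4\eta}$ pairwise disjoint images of branches with $r_\gamma\ge r^{1+\eta}$.
\end{lem}
\begin{proof}
For incomparable words use \eqref{eq:osc}. If $\gamma_1,\gamma_2$ have the same word $w$ and $\gamma_1(y_1)=\gamma_2(y_2)$, then $y_1=y_2$. The map $f_w$ is locally injective at $\gamma_1(y_1)$, so $\gamma_1=\gamma_2$. The last assertion follows from \eqref{eq:koebe} by comparing areas.
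\end{proof}

We say that a word $w$ \emph{expands} $B(z,r)$ if $f_w^\#\ge\epsilon_0/r$ at some point of the closure of this disc. The next lemma replaces the distortion estimates of the expanding case.

\begin{lem}\label{lem:island}
Let $\eta\in(0,1)$ and $K>0$. The following holds for all sufficiently small $r>0$ and all $z\in J$. If a word $w$ with $|w|\le K\log(1/r)$ expands $B(z,r)$, then there is a branch $\gamma$ with
\[
\gamma(D_0)\subset B(z,r^{1-\eta})\qquad\text{and}\qquad r^{1+\eta}\le r_\gamma\le Cr^{1-\eta},
\]
whose word is $w'u_k$ for some prefix $w'$ of $w$ and some $1\le k\le5$. Moreover, $f_{w'}\circ\gamma=\phi_k$.
\end{lem}
\begin{proof}
Let $b:=1+C_0/\epsilon_0$ and $r_j:=b^jr$. Let $\ell$ be the largest integer with $r_\ell\le r^{1-\eta}$, so that $\ell=\lfloor\eta\log(1/r)/\log b\rfloor$. For $0\le j\le\ell$ let $n_j$ be the length of the shortest prefix of $w$ which expands $B(z,r_j)$. A word which expands a disc also expands every larger concentric disc, and the empty word does not expand $B(z,r_\ell)$ when $r$ is small. Hence
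\[
|w|\ge n_0\ge n_1\ge\dots\ge n_\ell\ge1 .
\]
So there is $j<\ell$ with $n_j-n_{j+1}\le|w|/\ell\le K_1$, where $K_1$ is independent of $r$, $z$ and $w$.

Put $w':=w|_{n_j}$. The prefix of length $n_{j+1}-1$ does not expand $B(z,r_{j+1})$, and therefore
\begin{equation}\label{eq:upperder}
f_{w'}^\#\le\Lambda^{K_1+1}/r\qquad\text{on }B(z,r_{j+1}).
\end{equation}
On the other hand, there is $y$ with $|y-z|\le r_j$ and $(r_{j+1}-r_j)f_{w'}^\#(y)\ge(b-1)\epsilon_0=C_0$. So $f_{w'}$ maps a subdomain of $B(z,r_{j+1})$ conformally onto some $B_k$. Let $\gamma$ be $\phi_k$ followed by the inverse of this conformal map. Then $f_{w'}^\#(\gamma(a))\,r_\gamma=\phi_k^\#(a)$. By \eqref{eq:upperder}, $r_\gamma/r$ is bounded below, so $r_\gamma\ge r^{1+\eta}$ for small $r$. The upper bound for $r_\gamma$ follows from \eqref{eq:koebe}.
\end{proof}

\subsection{The free energy function}

\begin{defn}
A \emph{block} is a non-empty set $\Gamma$ of branches of the same length which map $D_0$ into $D$. Let $\alpha,s\ge0$ and $r,\epsilon\in(0,1)$. The block has \emph{type} $(\alpha,s)$ at \emph{scale} $r$ with \emph{error} $\epsilon$ if $\card\Gamma\ge r^{-s+\epsilon}$ and, for all $\gamma\in\Gamma$,
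\[
r^{1+\epsilon}\le|\gamma'|\le r^{1-\epsilon}\ \text{ on }D,\qquad r^{\alpha+\epsilon}\le p_\gamma\le r^{\alpha-\epsilon}.
\]
Let $\mathcal A$ be the set of pairs $(\alpha,s)\in[0,\infty)^2$ for which there are blocks of type $(\alpha,s)$ with arbitrarily small error.
\end{defn}

If $\Gamma_1,\Gamma_2$ are blocks, then so is $\Gamma_1\Gamma_2:=\{\gamma_1\circ\gamma_2:\gamma_1\in\Gamma_1,\gamma_2\in\Gamma_2\}$. By Lemma \ref{lem:disjoint} it has $\card\Gamma_1\cdot\card\Gamma_2$ elements. Weights and derivatives are also multiplicative.

We call a disc $\Omega$ \emph{linked} if some $f_u$ has a holomorphic right inverse $\xi$ with values in $D$, defined near the closure of the doubled disc $2\Omega$. Every point of $J\setminus E$ is the centre of a linked disc, so countably many linked discs cover $J\setminus E$.

\begin{lem}\label{lem:A}
\begin{enumerate}
\item The set $\mathcal A$ is a closed convex subset of $[0,\infty)\times[0,2]$. If $(\alpha,s)\in\mathcal A$ and $0\le s'\le s$, then $(\alpha,s')\in\mathcal A$.
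\item Let $\Omega$ be linked, let $\alpha,s\ge0$ and let $r_n\to0$. Suppose there are non-empty sets of at least $r_n^{-s+o(1)}$ branches with images in $2\Omega$, for which $r_\gamma=r_n^{1+o(1)}$ and $p_\gamma=r_n^{\alpha+o(1)}$ uniformly. Then $(\alpha,s)\in\mathcal A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Closedness and the last assertion are immediate. Let $\Gamma_1,\Gamma_2$ have types $P_1,P_2$ at scales $r_1,r_2$ with error $\epsilon$. Then $\Gamma_1^k\Gamma_2^l$ has type $qP_1+(1-q)P_2$ at scale $r_1^kr_2^l$ with error $\epsilon$, where $q=k\log r_1/(k\log r_1+l\log r_2)$. These numbers $q$ are dense in $[0,1]$, which gives convexity. Comparing the area of $D$ with that of the disjoint images of the branches in $\Gamma_1^k$, for large $k$, gives $s\le2$.

(2) The bound on $p_\gamma$ shows that the lengths are $O(\log(1/r_n))$. Keep the branches of the most frequent length and compose them with $\xi$. This changes $p_\gamma$ and $r_\gamma$ by bounded factors. By \eqref{eq:koebe} we obtain blocks of type $(\alpha,s)$ whose errors tend to zero.
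\end{proof}

\begin{prop}\label{prop:katok}
The set $\mathcal M^+$ is non-empty, and $\mathcal A$ is the closure of the set of all pairs $(\lambda(\mu)/\chi(\mu),s)$ with $\mu\in\mathcal M^+$ and $0\le s\le h(\mu)/\chi(\mu)$.
\end{prop}
\begin{proof}
\emph{From blocks to measures.} Let $\Gamma$ be a block of length $n$ with at least two elements. Each $\gamma\in\Gamma$ contracts the hyperbolic metric of $D_0$ uniformly. To $(\gamma_k)\in\Gamma^\N$ we assign the point $(\omega,z)$, where $\omega$ is the concatenation of the words of the $\gamma_k$ and $z:=\lim_k\gamma_1\circ\dots\circ\gamma_k(a)$. The derivatives along its orbit are unbounded, so $(\omega,z)\in J(\tilde f)$. This coding is injective and conjugates the shift to $\tilde f^n$.

Let $\mu_0$ be the image of the uniform Bernoulli measure, and let $\mu:=\frac1n\sum_{k<n}\tilde f^k_*\mu_0$. Then $\mu$ is ergodic and $nh(\mu)=\log\card\Gamma$. The numbers $n\chi(\mu)$ and $n\lambda(\mu)$ are the averages of $-\log|\gamma_1'|$ and $-\log p_{\gamma_1}$, since the spherical and Euclidean derivatives differ by a coboundary. Hence $\mu\in\mathcal M^+$. If $\Gamma$ has type $(\alpha,s)$ with small error $\epsilon$, then $\lambda(\mu)/\chi(\mu)=\alpha+O(\epsilon)$ and $h(\mu)/\chi(\mu)\ge s-O(\epsilon)$.

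There are branches $\gamma_1,\gamma_2$ with disjoint images in $D$, and $\Gamma_0:=\{\gamma_1\circ\gamma_2,\gamma_2\circ\gamma_1\}$ is a block with two elements. So $\mathcal M^+\ne\emptyset$. If a block $\Gamma$ has only one element, we replace it by $\Gamma^k\Gamma_0$ with $k$ large, which at most doubles the error. This proves one inclusion.

\emph{From measures to blocks.} Let $\mu\in\mathcal M^+$, with constants $h,\chi,\lambda$. The entropy is finite because $\tilde f$ is a Lipschitz map of a space of finite box dimension. By Lemma \ref{lem:A} (1) it suffices to show that $(\lambda/\chi,h/\chi)\in\mathcal A$.

Let $X_0\subset J(\tilde f)$ have positive measure, and let $0<\epsilon<\min\{h,\chi\}/10$. We apply Birkhoff's theorem, the Brin--Katok formula \cite{BK} and Egorov's theorem. They give a set $X\subset X_0$ of positive measure and $\delta>0$ such that, for all $x=(\omega,z)\in X$ and $k\ge0$,
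\[
\bigl|\log\Vert f_{\omega|_k}'(z)\Vert-k\chi\bigr|\le C+\epsilon k,\qquad
\bigl|\log p_{\omega|_k}+k\lambda\bigr|\le C+\epsilon k,\qquad
\mu(\mathcal B_k(x,\delta))\le C\e^{-k(h-\epsilon)}.
\]
Here $\mathcal B_k(x,\delta)$ is the Bowen ball of $\tilde f$.

For large $n$ put $r:=\e^{-n(\chi+5\epsilon)}$ and $\eta:=\epsilon/(\chi+5\epsilon)$, so that $r^{1-\eta}=\e^{-n(\chi+4\epsilon)}$. We claim that, for $x\in X$ and $k\le n$, we have $\Vert f_{\omega|_k}'\Vert\le2\Vert f_{\omega|_k}'(z)\Vert$ on $B(z,2r^{1-\eta})$. This implies, in the spherical metric,
\begin{equation}\label{eq:small}
\diam f_{\omega|_k}\bigl(B(z,2r^{1-\eta})\bigr)\le C\e^{-3\epsilon n}.
\end{equation}
Suppose that the claim holds for all $j<k$. We have $\Vert f_{\omega_{j+1}}'(f_{\omega|_j}(z))\Vert\ge C^{-1}\e^{-2\epsilon n}$, and the functions $\Vert f_i'\Vert$ are Lipschitz. By \eqref{eq:small} for $j<k$, the ratio of the two derivatives at time $k$ is at most $(1+C\e^{-\epsilon n})^n\le2$. This proves the claim.

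Let $n':=\lceil n(\chi+6\epsilon)/(\chi-\epsilon)\rceil$. For large $n$ the word $\omega|_{n'}$ expands $B(z,r)$, so Lemma \ref{lem:island} gives a branch $\gamma_x$ and a prefix $w'$. The set $f_{w'}(B(z,r^{1-\eta}))$ contains some $\phi_k(D_0)$, so $n<|w'|\le n'$ by \eqref{eq:small}. Therefore
\[
r_{\gamma_x}=\e^{-n(\chi+O(\epsilon))}\qquad\text{and}\qquad p_{\gamma_x}=\e^{-n(\lambda+O(\epsilon))}.
\]
If $x'=(\omega',z')\in X$ and $\gamma_{x'}=\gamma_x$, then $\omega'|_n=\omega|_n$ and $|z'-z|<2r^{1-\eta}$. By \eqref{eq:small}, $x'\in\mathcal B_{n-n_0}(x,\delta)$, where $n_0$ depends only on $\delta$. So there are at least $C^{-1}\e^{n(h-\epsilon)}$ distinct branches $\gamma_x$.

Suppose that the set of points $(\omega,z)$ with $z\in E$ had positive measure, and take it as $X_0$. By Lemma \ref{lem:disjoint} there would be at most $Cr^{-4\eta}=C\e^{4\epsilon n}$ branches $\gamma_x$ of each of the $O(n)$ possible lengths. This is a contradiction. So we can take $X_0=J(\tilde f)\cap(I^\N\times\Omega)$ for a linked disc $\Omega$. Letting $\epsilon\to0$ and choosing $n$ large for each $\epsilon$, we conclude by Lemma \ref{lem:A} (2).
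\end{proof}

\begin{cor}\label{cor:legendre}
We have $\mathcal A=\{(\alpha,s):\alpha\in[\alpha_-,\alpha_+]\cap\R,\ 0\le s\le-t^*(-\alpha)\}$, and $-t^*(-\alpha)$ is non-negative exactly on $[\alpha_-,\alpha_+]\cap\R$. Assertion (4) of Theorem \ref{thm:main} holds.
\end{cor}
\begin{proof}
Let $S(\alpha):=\max\{s:(\alpha,s)\in\mathcal A\}$, with $\max\emptyset=-\infty$. By Lemma \ref{lem:A} (1), $S$ is concave and upper semicontinuous. By Proposition \ref{prop:katok}, it is finite exactly on $[\alpha_-,\alpha_+]\cap\R$, it is positive somewhere, and $t(\beta)=\sup_\alpha\{S(\alpha)-\beta\alpha\}$. The Fenchel--Moreau theorem gives $S(\alpha)=-t^*(-\alpha)$. Continuity and positivity follow from concavity and upper semicontinuity.
\end{proof}

\section{Multifractal Formalism}\label{sec:mf}

Let $f$ and $\rho$ be as in Theorem \ref{thm:main}. Write $\rho=\rho_v$ as in Lemma \ref{lem:linear}, and let $W_0$ be the subspace of Lemma \ref{lem:vary} for $Y=U\cap J$. Then $v\notin W_0$, so $\rho$ varies precisely on $J$ and the assumptions of Section \ref{sec:thermo} hold. We write $\osc(\rho,B):=\diam\rho(B)$.

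\begin{lem}\label{lem:branchosc}
For every $\epsilon\in(0,1)$ there is $C_\epsilon$ such that, for every branch $\gamma$,
\[
C_\epsilon^{-1}p_\gamma^{1+\epsilon}\le\osc(\rho,\gamma(D))\le\osc(\rho,\gamma(D_0))\le C_\epsilon\,p_\gamma^{1-\epsilon}.
\]
\end{lem}
\begin{proof}
Let $w$ be the word of $\gamma$, and apply \eqref{eq:code} to the set of all words of length $|w|$. By \eqref{eq:osc}, all terms except that of $w$ are constant on the connected set $\gamma(D_0)$. So $\rho\circ\gamma-p_w\rho_{A_wv}$ is constant on $D_0$.

By Lemma \ref{lem:vary}, the seminorm $v'\mapsto\osc(\rho_{v'},D)$ has kernel $W_0$, so it is a norm on $W/W_0$. The maps $A_w^{\pm1}$ act on this quotient. Hence \eqref{eq:fe} gives
\[
C^{-1}(1+|w|)^{-\kappa}\le\osc(\rho_{A_wv},D)\le\osc(\rho_{A_wv},D_0)\le C(1+|w|)^\kappa .
\]
It remains to note that $|w|\le C\log(1/p_w)$.
\end{proof}

Conversely, every large oscillation is accounted for by a single branch of about the right size.

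\begin{lem}\label{lem:discosc}
Let $\eta\in(0,1)$ and $b>0$. For all sufficiently small $r$ and all $z\in J$ with $Q(\rho,z,r)\ge r^b$, there is a branch $\gamma$ such that
\[
\gamma(D_0)\subset B(z,r^{1-\eta}),\qquad r^{1+\eta}\le r_\gamma\le Cr^{1-\eta},\qquad p_\gamma\ge r^{5\eta}Q(\rho,z,r).
\]
\end{lem}
\begin{proof}
Put $B:=B(z,r)$. Let $k$ be the least integer with $\theta^k\le r^{b+1}$, and let $n:=km=O(\log(1/r))$. Let $\mathcal W_1$ be the set of words of length at most $n$ which expand $B$ and have no proper prefix which does so. Let $\mathcal W_2$ be the set of words of length $n$ with no prefix which expands $B$. Then \eqref{eq:code} applies to $\mathcal W_1\cup\mathcal W_2$.

Let $q_j$ be the sum of $p_w$ over the words $w$ of length $jm$ which have no prefix expanding $B$ and satisfy $f_w(B)\cap J\ne\emptyset$. For such a word, $f_w(B)$ lies in a spherical ball of radius $\epsilon_0$. By \eqref{eq:escape}, at least one extension of $w$ by $m$ letters maps $B$ into $F(G)$. As $F(G)$ is forward invariant, we obtain $q_{j+1}\le\theta q_j$, and so $q_k\le r^{b+1}$. The terms of \eqref{eq:code} with $f_w(B)\subset F(G)$ are constant on $B$. Therefore
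\[
Q(\rho,z,r)\le Cn^\kappa\Bigl(\sum_{w\in\mathcal W_1}p_w+r^{b+1}\Bigr).
\]
Since $Q(\rho,z,r)\ge r^b$, we get $\sum_{w\in\mathcal W_1}p_w\ge C^{-1}n^{-\kappa}Q(\rho,z,r)$ for small $r$.

Apply Lemma \ref{lem:island} to each $w\in\mathcal W_1$. Let $\mathcal P$ be the set of those resulting prefixes $w'$ which are minimal among them in the prefix order, and keep one branch for each element of $\mathcal P$. The words in $\mathcal W_1$ are pairwise incomparable and each extends a word in $\mathcal P$. Hence $\sum_{w\in\mathcal W_1}p_w\le\sum_{w'\in\mathcal P}p_{w'}$. The branches we kept have pairwise incomparable words, so $\card\mathcal P\le Cr^{-4\eta}$ by Lemma \ref{lem:disjoint}. One of them therefore satisfies $p_\gamma\ge C^{-1}n^{-\kappa}r^{4\eta}Q(\rho,z,r)$, which gives the assertion for small $r$.
\end{proof}

The two lemmas describe the exponents at every point in terms which do not involve $\rho$.

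\begin{cor}\label{cor:pointwise}
For $z\in J$ let $P(z,r):=\max\{p_\gamma:\gamma(D_0)\subset B(z,r)\}$. Then
\[
Q_*(\rho,z)=\liminf_{r\to0}\frac{\log P(z,r)}{\log r}\qquad\text{and}\qquad Q^*(\rho,z)=\limsup_{r\to0}\frac{\log P(z,r)}{\log r}.
\]
\end{cor}
\begin{proof}
Lemma \ref{lem:branchosc} gives $2Q(\rho,z,r)\ge C_\epsilon^{-1}P(z,r)^{1+\epsilon}$, which proves ``$\le$'' in both formulas. Lemma \ref{lem:discosc} gives $P(z,r^{1-\eta})\ge r^{b+5\eta}$ for every small $r$ with $Q(\rho,z,r)\ge r^b$. Take $b>Q_*(\rho,z)$, respectively $b>Q^*(\rho,z)$, and let $\eta\to0$. This proves ``$\ge$''.
\end{proof}

\begin{prop}\label{prop:lower}
If $(\alpha,s)\in\mathcal A$, then $R(\rho,\alpha)\ne\emptyset$ and $\dim_HR(\rho,\alpha)\ge s$.
\end{prop}
\begin{proof}
Choose blocks $\Gamma_n$ of type $(\alpha,s)$ at scales $r_n$, with errors tending to zero. By repeating each block sufficiently often, we arrange that $l_n:=r_1\cdots r_n$ satisfies $l_n\to0$ and $\log l_{n+1}/\log l_n\to1$. Then $\card(\Gamma_1\cdots\Gamma_n)\ge l_n^{-s+o(1)}$. Uniformly in $g\in\Gamma_1\cdots\Gamma_n$ we have $r_g=l_n^{1+o(1)}$ and $p_g=l_n^{\alpha+o(1)}$.

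For $(\gamma_n)\in\prod_n\Gamma_n$ put $g_n:=\gamma_1\circ\dots\circ\gamma_n$. The sets $g_n(\overline D)$ are nested and shrink to a point $z$. By \eqref{eq:koebe},
\[
B(z,l_n^{1+o(1)})\subset g_n(D_0)\qquad\text{and}\qquad g_n(D)\subset B(z,l_n^{1-o(1)}).
\]
By Lemma \ref{lem:branchosc}, the oscillation of $\rho$ on both $g_n(D)$ and $g_n(D_0)$ is $l_n^{\alpha+o(1)}$. Since $\log l_{n+1}/\log l_n\to1$, it follows that $z\in R(\rho,\alpha)$.

Let $\nu$ be the distribution of $z$ when the $\gamma_n$ are chosen uniformly and independently. By Lemma \ref{lem:disjoint}, $\nu(g_n(D_0))=1/\card(\Gamma_1\cdots\Gamma_n)$. So the lower local dimension of $\nu$ is at least $s$ at every such $z$, and the mass distribution principle completes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\alpha\ge0$, let $\Omega$ be a linked disc, and suppose that $X:=\Omega\cap(R_*(\rho,\alpha)\cup R^*(\rho,\alpha))$ is non-empty. Then there is $s$ with $(\alpha,s)\in\mathcal A$, $\dim_HX\le s$ and $\dim_P(\Omega\cap R(\rho,\alpha))\le s$.
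\end{prop}
\begin{proof}
Fix a small $\epsilon>0$. For $r=2^{-k}$ let $X_k$ be the set of $z\in J\cap\Omega$ with
\[
Q(\rho,z,r)\ge r^{\alpha+\epsilon}\qquad\text{and}\qquad Q(\rho,z,r^{1-\epsilon})\le r^{(1-\epsilon)(\alpha-\epsilon)}.
\]
A point of $\Omega\cap R_*(\rho,\alpha)$ satisfies the second inequality for all large $k$ and the first for infinitely many $k$. For $\Omega\cap R^*(\rho,\alpha)$ the roles are reversed. Here we use the monotonicity of $Q(\rho,z,\cdot)$ to pass to dyadic radii. So every point of $X$ lies in infinitely many $X_k$, and every point of $\Omega\cap R(\rho,\alpha)$ lies in all but finitely many.

Let $N_k$ be the largest cardinality of a $2r^{1-\epsilon}$-separated subset of $X_k$, and put $s_\epsilon:=\limsup_k\log N_k/(k\log2)\in[0,2]$. The set $X_k$ is covered by $N_k$ discs of radius $3r^{1-\epsilon}$. Hence $\dim_HX\le s_\epsilon/(1-\epsilon)$. The same bound holds for the upper box dimension of each set $\bigcap_{k\ge k_0}X_k$, and so for $\dim_P(\Omega\cap R(\rho,\alpha))$. Put $s:=\liminf_{\epsilon\to0}s_\epsilon$.

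For large $k$, apply Lemma \ref{lem:discosc} with $\eta=\epsilon$ at each point $z$ of a largest separated set. We obtain $N_k$ branches with disjoint images in $2\Omega$, with $r^{1+\epsilon}\le r_\gamma\le Cr^{1-\epsilon}$ and $p_\gamma\ge r^{\alpha+6\epsilon}$. By Lemma \ref{lem:branchosc} we also have
\[
p_\gamma^{1+\epsilon}\le2C_\epsilon Q(\rho,z,r^{1-\epsilon})\le2C_\epsilon r^{(1-\epsilon)(\alpha-\epsilon)}.
\]
Let $\epsilon\to0$, and for each $\epsilon$ choose a large $k$ which nearly realises $s_\epsilon$. Lemma \ref{lem:A} (2) gives $(\alpha,s)\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All exponents are non-negative, and they are infinite on $F(G)$. The set $J\setminus E$ is covered by countably many linked discs, and $E$ is finite. So (2), (3) and (4) follow from Propositions \ref{prop:lower} and \ref{prop:upper} and Corollary \ref{cor:legendre}. In view of Lemma \ref{lem:vary} and Corollary \ref{cor:pointwise}, only the H\"older estimates and the bounds for $\alpha_-$ remain.

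Put $a_0:=-\log(\max_ip_i)/\log\Lambda>0$. Clearly $\alpha_-\ge a_0$. A branch of length $n$ has $r_\gamma\ge C^{-1}\Lambda^{-n}$, so $p_\gamma\le Cr_\gamma^{a_0}$. Lemma \ref{lem:discosc} then gives $Q(\rho,z,r)\le r^\alpha$ for each $0<\alpha<a_0$ and all small $r$, uniformly in $z\in J$. A short segment either meets $J$, or $\rho$ is constant on it. Hence $\rho$ is H\"older continuous.

A branch $\gamma$ with $\gamma(D_0)\subset D$ has an attracting fixed point in $D$. Let $q$ be the modulus of its multiplier. By \eqref{eq:koebe}, the blocks $\{\gamma^k\}$ show that $(\log p_\gamma/\log q,0)\in\mathcal A$. Thus $p_\gamma\le q^{\alpha_-}\le Cr_\gamma^{\alpha_-}$. Composing with $\xi$, we get the same estimate for all branches with image in $2\Omega$, for any fixed linked disc $\Omega$. The previous argument now shows that $\rho$ is locally $\alpha$-H\"older continuous outside $E$ for all $0<\alpha<\alpha_-$. If $\alpha_->1$, then $\rho$ would have zero derivative outside $E$ and would be constant. So $\alpha_-\le1$.
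\end{proof}

\section{Application to Regular Open Sets and Expanding Systems}\label{sec:appl}

We use the following fact about an expanding multi-map (see \cite[Propositions 2.1 and 2.8, Lemma 2.10 and the proof of Lemma 4.2]{JS15}). The set $J(\tilde f)$ projects onto $J$, and there is $R_0>0$ such that all inverse branches of all $f_w$ are defined on each disc $B(x,R_0)$, $x\in J$. These branches have uniformly bounded distortion, and their derivatives tend to zero uniformly as $|w|\to\infty$.

For example, let $f$ be expanding with $Z(f)=\emptyset$. The union of all preimages under the maps $f_w$ of a small neighbourhood of $J$ is again a small neighbourhood of $J$, and it satisfies the open set condition. So Theorem \ref{thm:exp} contains \cite[Theorem 1.2]{JS15}.

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
(1) For an open set $Y$ consider the logarithmic density
\[
\Theta(Y,z):=\liminf_{r\to0}\frac1{2\pi\log(1/r)}\int_{Y\cap\{r<|y-z|<1\}}\frac{d\area(y)}{|y-z|^2}\in[0,1].
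\]
It is superadditive on disjoint sets. It is invariant under local conformal maps and under taking preimages by $y\mapsto y^d$ at $0$. Hence $\Theta(f_w^{-1}(Y),z)=\Theta(Y,f_w(z))$ whenever $z$ and $f_w(z)$ lie in $\C$.

The hypothesis shows that, for a suitable fixed $q\in(0,1)$, the set $U$ occupies a fixed proportion of every small annulus $\{qr<|y-z|<r\}$ with $z\in J$. So $\Theta(U,z)\ge c'>0$ on $J$. If $z\in\Jker(G)$, then
\[
1\ge\sum_{w\in I^n}\Theta(f_w^{-1}(U),z)\ge c'(\card I)^n
\]
for all $n$, which is impossible.

Now let $f$ be expanding. As $J\subset\overline U$ is compact, $\area(U\cap B(x,R_0))$ is bounded below for $x\in J$. Given $z\in J$ and a small $r$, choose $(\omega,z)\in J(\tilde f)$. Let $n$ be the first time at which the inverse branch of $f_{\omega|_n}$ through $z$ maps $B(f_{\omega|_n}(z),R_0)$ into $B(z,r)$. Its derivative is comparable to $r$, and it maps points of $U$ into $U$. Thus
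\begin{equation}\label{eq:density}
\area(U\cap B(z,r))\ge cr^2\qquad\text{for all }z\in J\text{ and }0<r\le r_0,
\end{equation}
with suitable constants $c,r_0>0$.

(2) Let $\phi$ be a continuous function on a disc or on $\Chat$ which is locally constant outside a thin set $Y$. We first show that $\phi$ is constant. We may assume that $\phi$ is real. It takes only countably many values outside $Y$. If it were non-constant, then uncountably many of its level sets would lie in $Y$ and separate the domain. Each of them would contain a non-degenerate continuum, because a relatively closed, totally disconnected set does not separate a domain. This contradicts thinness.

Suppose that $\rho$ is locally constant on $U$. Then it is locally constant outside $J\cap\partial U$. In case (b) it is therefore constant. In case (a) it takes finitely many values on $\overline U$, hence countably many values on $\Chat$, and again it is constant.

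In case (c) we check \eqref{eq:back} for $Y=J$. Suppose that $f_i(y)\in V(A_iv)$ and that $\rho_v$ is constant on a disc $B$ around $y$. A point of $B\setminus Z(f)$ lies outside $f_i^{-1}(J)$, or outside all $f_j^{-1}(J)$ with $j\ne i$. In both cases $\rho_{A_iv}\circ f_i$ is constant near that point, by \eqref{eq:fe}. So this function is constant on $B$, which is a contradiction. By Lemma \ref{lem:vary}, every non-constant $\rho$ varies on all of $J$, and hence at a point of $U$.
\end{proof}

\begin{lem}\label{lem:schief}
If an expanding multi-map satisfies the open set condition, then it does so with an open set which meets $J$.
\end{lem}
\begin{proof}
Fix $x\in J$ and a small disc $B$ centred at $x$. For an inverse branch $\phi$ of some $f_w$ on $3B$, let $\mathfrak a(\phi)$ be the area of $\{y\in2B:\phi(y)\in U\}$. Let $\psi$ be an inverse branch of $f_i$ on $\phi(3B)$. Then $\mathfrak a(\psi\circ\phi)\ge\mathfrak a(\phi)$.

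Suppose that $\psi(\phi(B))$ meets $f_j^{-1}(J)$ for some $j\ne i$. The map $f_j$ has no critical point in $f_j^{-1}(J)$. By \eqref{eq:density} and bounded distortion, a fixed proportion of $\psi(\phi(2B))$ lies in $f_j^{-1}(U)\subset U\setminus f_i^{-1}(U)$. In this case $\mathfrak a(\psi\circ\phi)\ge\mathfrak a(\phi)+c'$, where $c'>0$ is independent of $\phi$ and $\psi$. Choose $\phi_0$ with $\mathfrak a(\phi_0)>\sup\mathfrak a-c'$. Then
\begin{equation}\label{eq:free}
f_{iw}^{-1}(\phi_0(B))\cap f_j^{-1}(J)=\emptyset\qquad\text{for all words }w\text{ and all }i\ne j.
\end{equation}

Let $B'$ be a much smaller concentric disc, and put $U':=\bigcup_wf_w^{-1}(\phi_0(B'))$, the empty word included. This set is open and backward invariant, and it contains $\phi_0(x)\in J$. Suppose that $f_i^{-1}(U')$ meets $f_j^{-1}(U')$ for some $i\ne j$. Then $\phi_1(B')$ meets $\phi_2(B')$, where $\phi_1$ and $\phi_2$ are $\phi_0$ followed by inverse branches of some $f_{iw}$ and $f_{ju}$ respectively. We may assume that $|\phi_1'(x)|\ge|\phi_2'(x)|$. If $B'$ is small enough, then Koebe's theorems give $\phi_2(x)\in\phi_1(B)$. Since $\phi_2(x)\in f_j^{-1}(J)$, this contradicts \eqref{eq:free}.
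\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The assertions before (1) follow from Proposition \ref{prop:hyp}, Lemma \ref{lem:schief} and Theorem \ref{thm:main}.

(1) By \cite[Lemmas 2.3 and 2.9]{JS15}, the backward orbit of every point of $J$ is dense in $J$. No element of $G$ has a critical value in $J$, so $E=\emptyset$. Expansion bounds $\chi$ below, so $\alpha_+<\infty$. For $(\omega,z)\in J(\tilde f)$, a prefix of $\omega$ of length $O(\log(1/r))$ expands $B(z,r)$. By Lemma \ref{lem:island} and Corollary \ref{cor:pointwise}, $Q^*(\rho,z)<\infty$.

(2) In \cite{JS15} the free energy at $\beta$ is the unique $t$ for which the potential $\beta\log p_{\omega_1}-t\log\Vert f_{\omega_1}'\Vert$ has zero pressure. The corresponding equilibrium state has positive entropy by \cite[Lemma 3.12]{JS15}. So the variational principle shows that this number is our $t(\beta)$. By Corollary \ref{cor:legendre}, $[\alpha_-,\alpha_+]$ is the closure of $-t'(\R)$. By \cite[Theorem 4.5 (1)]{JS15}, which needs no separation, our $\alpha_\pm$ agree with those of that paper, and $s$ is real analytic with $s''<0$ and maximum $t(0)$. Finally, $t(0)=\dim_HJ$ by \cite{S05}.

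(3) The space $U_\tau$ contains a non-constant function. Otherwise there would be a single minimal set $L$, with $T_{L,x}\equiv1$ for all $x$, and $\mathcal C_\tau$ would consist of constants. Together with $\Jker(G)=\emptyset$, this gives $\deg f_i\ge2$, exactly as at the beginning of the proof of \cite[Theorem 5.3]{JS15}. The criterion for $\alpha_-=\alpha_+$ is \cite[Proposition 4.6]{JS15}, which again needs no separation. The last assertion follows from (1) and Theorem \ref{thm:main} (3).
\end{proof}

\section{Examples}\label{sec:ex}

For polynomial systems we write $T_\infty:=T_{\{\infty\},p}$.

\begin{enumerate}
\item Let $f_1(z)=z^2$ and $f_2(z)=z^2/2$. The open set condition holds with $U=\{1<|z|<2\}$, and $J(G)=\overline U$. On $J(G)$, the function $T_\infty$ is Lebesgue's singular function of $\log_2|z|$ when $p_1\neq p_2$, and $t(\beta)=1+\log_2(p_1^\beta+p_2^\beta)$. A point with $|z|=\sqrt2$ has two codings, along which the quotients of Birkhoff sums tend to $-\log_2p_1$ and $-\log_2p_2$. So the pointwise formula of \cite[Lemma 5.2]{JS15} fails, while Theorem \ref{thm:exp} applies.

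\item Let $(f_1,f_2)$ be a pair of polynomials which generates a hyperbolic, postcritically bounded semigroup and lies on the boundary of the connectedness locus, and suppose that $J(f_1)\cap J(f_2)=\emptyset$. By \cite[Theorems 1.5, 1.6 and 1.8]{S16}, such pairs exist, $J(G)$ is connected, the open set condition holds, and $T_\infty$ varies precisely on $J(G)$. These pairs are expanding, so Theorem \ref{thm:exp} gives the whole spectrum of $T_\infty$.

\item The following system is neither expanding nor separated. Let $c\in(2,3)$ satisfy $c^3=2(c+1/4)^2$, and let
\[
f_1(z)=z^2+1/4,\qquad f_2(z)=z^4/c^3 .
\]
Let $K$ be the filled Julia set of $f_1$, and put $U:=B(0,c)\setminus K$ and $\Delta:=B(0,\sqrt{c+1/4})$. We have
\[
K\subset f_1^{-1}(B(0,c))\subset\Delta\subset B(0,c),\qquad f_2(\Delta)=B(0,1/2)\subset K .
\]
Hence $U$ is a domain and the open set condition holds. A point of $B(0,c)$ tends under $f_2$ to $0\in\Chat\setminus\overline U$, and $|f_1|>c$ on $\{|z|=c\}$. So $\Jker(G)=\emptyset$. The function $T_\infty$ is $0$ on $K$ and $1$ near $\infty$. Thus Theorem \ref{thm:main} applies to $T_\infty$ and to all its non-constant derivatives with respect to $p$.

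The point $\sqrt{-1}\,\sqrt{c+1/4}$ is mapped by $f_1$ to $-c\in J(f_2)$, and by $f_2$ to the parabolic point $1/2$ of $f_1$. So $Z(f)\ne\emptyset$. On its Julia set, $f_1$ is conjugate to angle doubling, so it has ergodic measures of positive entropy which converge to the Dirac measure at $1/2$. Their Lyapunov exponents are positive and tend to zero. Hence $\alpha_+=\infty$. The spectrum, being concave and non-negative, is non-decreasing on $[\alpha_-,\infty)$.

\item The open set condition cannot be omitted. Let $f_i(z)=z^2/2^i$ for $i=0,1,2$, and let $p=(1/4,1/2,1/4)$. This system is expanding, $J(G)=\{1\le|z|\le4\}$ and $\Jker(G)=\emptyset$. In the variable $\log_2|z|$, the function $T_\infty$ is the distribution function of the sum of two independent uniform variables on $[0,1]$. So its only exponents on $J(G)$ are $1$ and $2$, whereas $[\alpha_-,\alpha_+]=[1,2]$.
\end{enumerate}

\end{document}
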